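\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\title{Finite descent and complements\\ in the fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\newcommand{\Ga}{\Gamma}
\newcommand{\rH}{{\rm H}}
\newcommand{\kbar}{{\bar k}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\dem}{\paragraph{Proof:}}
\newcommand{\qed}{\hfill$\square$\par\vskip 3mm}
\newcommand{\rems}{\paragraph{Remarks:}}

\begin{document}
\maketitle

\subsection*{Introduction}

Let $X$ be a geometrically connected variety over a field $k$ of
characteristic zero. Choose an algebraic closure $\kbar$ and a geometric base
point, and write $\Ga_k=\Gal(\kbar/k)$ and $\ov X=X\times_k\kbar$. Given a closed
normal subgroup $\ov U$ of $\pi_1(X)$ contained in $\pi_1(\ov X)$, put
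$\Pi=\pi_1(X)/\ov U$ and $A=\pi_1(\ov X)/\ov U$. Dividing the fundamental
exact sequence (\cite{sga1} IX Theorem 6.1) by $\ov U$ gives
\begin{equation}\label{fund}
1\to A\to\Pi\xrightarrow{\;p\;}\Ga_k\to 1 .
\end{equation}

Over a number field, Harari and Stix proved that a family of local points of
$X$ is unobstructed by the finite torsors that are trivial on $\ov U$ exactly
when its local sections come from one section of (\ref{fund}). They also
showed that torsors under constant groups suffice, see \cite{hs} Theorem~2.1
and the published version \cite{hs12}. This note gives a simpler proof of
their theorem, with all five of its equivalent conditions, see
Theorem~\ref{numbers}. Their version over arbitrary fields is obtained on the
way, see Corollary~\ref{summary}.

\medskip

The proof in \cite{hs} constructs the section as a limit of maps. It first
shows that localisation in nonabelian $\rH^1$ has finite fibres, by twisting,
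passage to a finite extension and inflation--restriction (Lemmas 1.3 and 1.4).
Two projective limits then give a homomorphism $u:\Ga_k\to\Pi$ with the right
local behaviour (Proposition 1.1). As $u$ need not be a section, one proves
that $p\circ u$ is an automorphism of $\Ga_k$, and corrects both $u$ and the
local conjugating elements by its inverse (Propositions 1.5 and 1.6).
Geometrically connected torsors are handled by a second pair of limits,
following a method of Stoll (Proposition~1.2).

For later work around the theorem see \cite{stixbook} Chapter 11 and \cite{bkl}
\S2. Harpaz and Schlank give a related description of finite descent by
\'etale homotopy in \cite{hasch} \S7. An analogue for constant curves over
function fields is proved by Creutz and Voloch in \cite{cv} \S3, again from
finite fibres and a limit of homomorphisms.

\medskip

We construct the \emph{image} of the section instead. Let $C\subset\Pi$ be the
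closure of the union of all conjugates of the images of the local sections.
The descent condition shows at once that $C\cap A=1$. One application of
compactness gives conjugates of the local images that generate a subgroup
lying inside the set $C$. The closure of this subgroup is a complement to $A$,
and this is the required section, see Proposition~\ref{main}. No finiteness
theorem in Galois cohomology is needed, the base field is never enlarged, and
there is no automorphism of $\Ga_k$ to correct.

From \cite{hs} we retain the density hypothesis and the use of Jordan's
counting argument for surjectivity. The difference cocycle in
Proposition~\ref{formal} is also adapted from \cite{hs} Proposition 1.2. Here
it only serves to reduce to constant groups, and no limit has to be taken.

\subsection*{Reminder on torsors and cocycles}

As in \cite{hs}, homomorphisms, sections and cocycles are understood to be
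continuous. We identify a finite $k$-group scheme $G$ with the finite
$\Ga_k$-group $G(\kbar)$. If $\pi$ is a profinite group with a homomorphism to
$\Ga_k$, then $\rH^1(\pi,G)$ is the set of maps $c:\pi\to G$ with
$c(xy)=c(x)\cdot{}^x c(y)$, where $c$ is identified with
$x\mapsto b\cdot c(x)\cdot{}^x b^{-1}$ for $b\in G$. For constant $G$ these
are homomorphisms up to conjugation.

The $G$-torsors over $X$ are classified by $\rH^1(X,G)=\rH^1(\pi_1(X),G)$,
compatibly with pullback, see \cite{sga1} XI \S5. Let $c$ represent a class
$\alpha$. Its restriction to $\pi_1(\ov X)$ is a homomorphism that represents
the image $\bar\alpha$ of $\alpha$ over $\ov X$. This homomorphism is
surjective if and only if the torsor is geometrically connected, and it is
trivial on $\ov U$ if and only if $c$ factors through $\Pi$. Thus
\begin{equation}\label{dict}
\rH^1(\Pi,G)=\{\alpha\in\rH^1(X,G)\ ;\ \bar\alpha
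\text{ is trivial on }\ov U\}.
\end{equation}

\section{Sections over arbitrary fields}

Consider field extensions $k_i/k$, for $i\in I$, with absolute Galois groups
$\Ga_i$. Embeddings $\kbar\to\kbar_i$ give restriction maps
$\theta_i:\Ga_i\to\Ga_k$. For each $i$ we fix a \textbf{section map}, that is,
a homomorphism
\[
s_i:\Ga_i\to\Pi\qquad\text{with}\qquad p\circ s_i=\theta_i .
\]
Following \cite{stoll} Definition 5.2 and \cite{hs}, the family $(s_i)$
\textbf{survives} a class $\alpha\in\rH^1(\Pi,G)$ if there is
$\beta\in\rH^1(k,G)$ with $\theta_i^\ast\beta=s_i^\ast\alpha$ in
$\rH^1(k_i,G)$ for all $i$. We compare five properties.
\begin{enumerate}
\item[(a)] The family survives all classes in $\rH^1(\Pi,G)$, for all finite
$k$-group schemes $G$.
\item[(a$'$)] The same holds for all finite constant $G$. Explicitly, for each
homomorphism $q:\Pi\to G$ to a finite group there is a homomorphism
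$f:\Ga_k\to G$ such that $f\circ\theta_i$ is $G$-conjugate to $q\circ s_i$ for
every $i$.
\item[(a$''$)] The sequence (\ref{fund}) splits, and the family survives all
geometrically connected classes in $\rH^1(\Pi,G)$, for all finite $k$-group
schemes $G$.
\item[(b)] There is a homomorphism $u:\Ga_k\to\Pi$ such that $u\circ\theta_i$
is $\Pi$-conjugate to $s_i$ for every $i$.
\item[(c)] There is a section $s$ of (\ref{fund}) such that $s\circ\theta_i$
is $A$-conjugate to $s_i$ for every $i$.
\end{enumerate}

We begin with the implications that hold for any family of fields.

\begin{prop}\label{formal}
Property (c) implies each of the five properties, and each of them implies
(a$'$).
\end{prop}

\dem Let $s$ be as in (c), and let $c:\Pi\to G$ be a cocycle. Since $A$ acts
trivially on $G$, we have
\[
c(axa^{-1})=c(a)\cdot c(x)\cdot{}^x c(a)^{-1}
\qquad\text{for } a\in A,\ x\in\Pi .
\]
So the pullback by $\theta_i$ of the cocycle $c\circ s$ is cohomologous to
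$c\circ s_i$. This gives (a) and (a$''$), while (b) holds with $u=s$.

Property (a$'$) is a special case of (a), and it follows from (b) with
$f=q\circ u$. Finally assume (a$''$), with a section $s_0$, and let
$q:\Pi\to G$ be a homomorphism to a finite group. Put $\rho=q\circ s_0$, and
let $\sigma\in\Ga_k$ act on $B=q(A)$ as conjugation by $\rho(\sigma)$. Then
\[
c(x)=q(x)\,\rho(p(x))^{-1}=q\big(x\cdot s_0(p(x))^{-1}\big)
\]
is a cocycle $\Pi\to B$, and it is geometrically connected because $c(A)=B$.
Hence there are a cocycle $z:\Ga_k\to B$ and elements $b_i\in B$ such that,
for $\gamma\in\Ga_i$ and $\sigma=\theta_i(\gamma)$,
\[
z(\sigma)=b_i\cdot c(s_i(\gamma))\cdot\rho(\sigma)b_i^{-1}\rho(\sigma)^{-1}
=b_i\,q(s_i(\gamma))\,b_i^{-1}\cdot\rho(\sigma)^{-1}.
\]
The cocycle relation for $z$ says that $f(\sigma)=z(\sigma)\rho(\sigma)$ is a
homomorphism, and the last formula says that
$f\circ\theta_i=b_i(q\circ s_i)b_i^{-1}$. \qed

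To return from (a$'$) to (c) we use the following hypothesis, which is
($\ast\ast$) in \cite{hs}.
\begin{enumerate}
\item[(D)] The elements of $\Ga_k$ that are conjugate into some
$\theta_i(\Ga_i)$ form a dense subset.
\end{enumerate}

\begin{lem}[Jordan]\label{jordan}
Assume (D). If a closed subgroup $L$ of $\Ga_k$ contains a conjugate of each
$\theta_i(\Ga_i)$, then $L=\Ga_k$.
\end{lem}

\dem Let $F$ be the quotient of $\Ga_k$ by an open normal subgroup, and let
$E$ be the image of $L$, of index $n$. By (D) the conjugates of $E$ cover $F$.
There are at most $n$ of them and they all contain $1$, so
$|F|\le n(|E|-1)+1=|F|-n+1$. Thus $n=1$ for every $F$, and $L$ is dense. \qed

\begin{prop}\label{main}
Assume (D). Then (a$'$) implies (c).
\end{prop}

\dem Let $N$ run through the open normal subgroups of $\Pi$. For the
projection $q_N:\Pi\to\Pi/N$ choose $f_N:\Ga_k\to\Pi/N$ as in (a$'$). The
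choices need not be compatible. Put $D_i=s_i(\Ga_i)$, and let $C$ be the
closure of the union of all conjugates of all $D_i$. The set $C$ is compact and
stable under conjugation, and (D) gives $p(C)=\Ga_k$.

\smallskip

\emph{Step 1: two properties of $C$.} We have
\begin{equation}\label{conj}
q_N(x)\ \text{ is conjugate to }\ f_N(p(x))\qquad\text{for all } x\in C .
\end{equation}
Indeed, the $x\in\Pi$ with this property form a closed set that is stable
under conjugation, and it contains every $D_i$ by the choice of $f_N$. If
$x\in C\cap A$, then (\ref{conj}) gives $q_N(x)=1$ for all $N$. On the other
hand, by $p(C)=\Ga_k$, every value of $f_N$ occurs in (\ref{conj}). Therefore
\begin{equation}\label{two}
C\cap A=\{1\}\qquad\text{and}\qquad f_N(\Ga_k)\subset q_N(C).
\end{equation}

\smallskip

\emph{Step 2: a subgroup inside $C$.} For $g=(g_i)$ in the compact space
$\Pi^I$, let $H_g$ be the abstract subgroup generated by all
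$g_iD_ig_i^{-1}$. Set
\[
T_N=\{g\in\Pi^I\ ;\ H_g\subset CN\}.
\]
This set is closed: it is defined by asking that each of the continuous
functions
\[
g\mapsto (g_{i_1}d_1g_{i_1}^{-1})\cdots(g_{i_m}d_mg_{i_m}^{-1}),
\qquad m\ge1,\ i_j\in I,\ d_j\in D_{i_j},
\]
takes its value in the closed set $CN$. It is nonempty: choose $g_i$ such that
$q_N(g_i)$ conjugates $q_N\circ s_i$ to $f_N\circ\theta_i$; then
$q_N(H_g)\subset f_N(\Ga_k)\subset q_N(C)$ by (\ref{two}). As
$T_{N\cap N'}\subset T_N\cap T_{N'}$, compactness provides a $g$ that lies in
every $T_N$. The closure $H$ of $H_g$ then satisfies
\[
H\subset\bigcap_N CN=C .
\]

\smallskip

\emph{Step 3: the section.} The map $p|_H:H\to\Ga_k$ is injective by
(\ref{two}) and surjective by Lemma~\ref{jordan}. Its inverse $s$ is
continuous because $H$ is compact, so $s$ is a section of (\ref{fund}). Since
$\Pi=HA$, we can write $g_i=h_ia_i$ with $h_i\in H$ and $a_i\in A$. Then
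\[
a_iD_ia_i^{-1}=h_i^{-1}(g_iD_ig_i^{-1})h_i\subset H .
\]
Thus for $\gamma\in\Ga_i$ the element $a_is_i(\gamma)a_i^{-1}$ lies in $H$ and
projects to $\theta_i(\gamma)$, so it equals $s(\theta_i(\gamma))$. \qed

Together the two propositions prove the following, which contains \cite{hs}
Corollary 1.7.

\begin{cor}\label{summary}
If (D) holds, then (a), (a$'$), (a$''$), (b) and (c) are equivalent.
\end{cor}

\rems (1) The definition of $T_N$ is what makes finiteness of fibres
unnecessary. Had we asked that the conjugated local maps come from a continuous
homomorphism $\Ga_k\to\Pi/N$, we would have obtained a union of closed sets,
one for each such homomorphism, and would have had to control their number.
The condition $H_g\subset CN$ can be tested on finitely many indices at a
time.

\smallskip

(2) The proofs apply unchanged to any extension of profinite groups. Neither
finite generation of $A$ nor injectivity of the $\theta_i$ is used.

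\section{Sections over number fields}

Now let $k$ be a number field. For a place $v$, let $\Ga_v$ be the absolute
Galois group of the completion $k_v$. The image of $\theta_v:\Ga_v\to\Ga_k$ is
a decomposition group at $v$. By functoriality of $\pi_1$, a point
$P_v\in X(k_v)$ defines a section map $s_v:\Ga_v\to\Pi$, unique up to
$A$-conjugation.

\begin{theo}[Harari--Stix]\label{numbers}
Let $X$ be a geometrically connected variety over the number field $k$, and
let $\ov U$, $\Pi$ and $A$ be as in (\ref{fund}). Suppose given points
$P_v\in X(k_v)$, with section maps $s_v$, for all $v$ outside a set $S$ of
places of Dirichlet density $0$. The five conditions below are equivalent.
\begin{enumerate}
\item[(i)] Whenever $G$ is a finite $k$-group scheme and $\alpha\in\rH^1(X,G)$
has $\bar\alpha$ trivial on $\ov U$, some class in $\rH^1(k,G)$ restricts to
$\alpha(P_v)\in\rH^1(k_v,G)$ at every $v\notin S$.
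\item[(i$'$)] Condition (i) holds for constant $G$.
\item[(i$''$)] The sequence (\ref{fund}) splits, and condition (i) holds for
those $\alpha$ whose torsor is geometrically connected.
\item[(ii)] For some homomorphism $u:\Ga_k\to\Pi$, the maps $u\circ\theta_v$
and $s_v$ are $\Pi$-conjugate at every $v\notin S$.
\item[(iii)] For some section $s$ of (\ref{fund}), the maps $s\circ\theta_v$
and $s_v$ are $A$-conjugate at every $v\notin S$.
\end{enumerate}
\end{theo}

\dem By (\ref{dict}) and the equality $\alpha(P_v)=s_v^\ast\alpha$, these are
the properties (a), (a$'$), (a$''$), (b) and (c) for the family
$(k_v)_{v\notin S}$. It remains to check (D). Let $K/k$ be a finite Galois
extension and $\sigma\in\Gal(K/k)$. By Chebotarev's theorem (\cite{neukirch}
VII Theorem 13.4), the unramified places whose Frobenius class contains
$\sigma$ have positive Dirichlet density. One of them, say $v$, therefore lies
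outside $S$, and $\sigma$ is conjugate into the image of $\Ga_v$. As $K$ and
$\sigma$ were arbitrary, (D) holds and Corollary~\ref{summary} applies. \qed

\end{document}
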